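\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness in critical spaces]{A short proof of well-posedness for quasilinear parabolic equations in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Matioc, Roberti, and Walker that the quasilinear parabolic equation $u'=A(u)u+f(u)$ with superlinear $f$ defines a semiflow on a critical interpolation space. The solution is sought near a regular function that is constant in time, which turns the problem into one with small data. Existence, uniqueness, regularity at $t=0$, and Lipschitz dependence then follow from one linear lemma. The reiteration hypothesis of the original theorem is not needed.
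\end{abstract}

\subjclass[2020]{35K59; 35K90}
\keywords{Quasilinear parabolic equations; critical spaces; time-weighted spaces}

\maketitle

\section{Introduction}

The study of the quasilinear Cauchy problem
\begin{equation}\label{QCP}
u'=A(u)u+f(u)\,,\quad t>0\,,\qquad u(0)=u_0\,,
\end{equation}
by means of analytic semigroups goes back to Sobolevskii \cite{So61}; see \cite{Am88,Am93,Lu84} for later developments. This note concerns the result of Matioc, Roberti, and Walker \cite{MRW} for initial values that need not lie in the domain of $f$ and whose regularity is critical for the growth of $f$. Our aim is to give a simpler proof.

Throughout, $E_1\hookrightarrow E_0$ are real or complex Banach spaces and $E_1$ is dense in $E_0$. For every $\theta\in(0,1)$ an admissible interpolation functor $(\cdot,\cdot)_\theta$ of exponent $\theta$ is given \cite[I.Section~2.11]{LQPP}, and $\|\cdot\|_\theta$ is the norm of $E_\theta:=(E_0,E_1)_\theta$. The exponents satisfy
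\begin{subequations}\label{ASS}
\begin{equation}\label{AS1}
0<\gamma<\beta<\alpha<\xi<1\,,\qquad \mu:=\xi-\alpha\,,\qquad q:=\frac{1+\gamma-\alpha}{\mu}>1\,.
\end{equation}
Let $O_\beta\subset E_\beta$ be open and put $O_\theta:=O_\beta\cap E_\theta$ for $\theta>\beta$. Writing $\kH(E_1,E_0)$ for the set of operators in $\kL(E_1,E_0)$ that generate strongly continuous analytic semigroups on $E_0$, we require that
\begin{equation}\label{AS2}
A:O_\beta\to\kH(E_1,E_0)\quad\text{is locally Lipschitz continuous.}
\end{equation}
As for $f:O_\xi\to E_\gamma$, to every $R>0$ there shall correspond $N(R)>0$ with
\begin{equation}\label{AS3}
\begin{split}
\|f(a)-f(b)\|_\gamma&\le N(R)\big[1+\|a\|_\xi^{q-1}+\|b\|_\xi^{q-1}\big]\\
&\qquad\times\big[(1+\|a\|_\xi+\|b\|_\xi)\|a-b\|_\beta+\|a-b\|_\xi\big]
\end{split}
\end{equation}
\end{subequations}
whenever $a,b\in O_\xi$ and $\|a\|_\beta,\|b\|_\beta\le R$.

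When $f$ is locally Lipschitz continuous on all of $O_\beta$, well-posedness in $O_\alpha$ is due to Amann \cite[Theorem~12.1]{Am93}. Matioc and Walker \cite{MW23} treated \eqref{AS3} with an exponent smaller than $q$. The critical exponent has been studied under maximal regularity assumptions in \cite{PW17,PSW18,LS20} and \cite[Section~18.2]{HNVW}, and without them in \cite{MRW}. Besides \eqref{ASS}, the last paper assumes that
\begin{equation}\label{extra}
E_\alpha\doteq\{E_0,E_\xi\}_{\alpha/\xi}\,,\qquad E_\gamma\doteq\{E_0,E_\eta\}_{\gamma/\eta}\,,\quad\eta\in\{\beta,\alpha,\xi\}\,,
\end{equation}
for some interpolation functors of the indicated exponents. This hypothesis is retained in the subsequent works \cite{MSW,MW26}.

By a \emph{strong solution} on $[0,T]$ we mean a function in
\[
C\big([0,T],E_0\big)\cap C^1\big((0,T],E_0\big)\cap C\big((0,T],E_1\big)
\]
that has the prescribed initial value and satisfies the equation on $(0,T]$. H\"older continuity on a half-open interval is understood locally unless it is called uniform, and $\dist(\cdot,\emptyset)=\infty$. The following statement is \cite[Theorem~1.2]{MRW} with \eqref{extra} removed.

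\begin{thm}\label{T}
Assume \eqref{ASS}, and let $u_0\in O_\alpha$.
\begin{itemize}
\item[\bf(i)] {\bf(Existence)} Problem \eqref{QCP} has a maximal strong solution $u=u(\cdot;u_0)$, defined on $[0,t^+)$ with $t^+=t^+(u_0)\in(0,\infty]$, for which
\[
u\in C^1\big((0,t^+),E_0\big)\cap C\big((0,t^+),E_1\big)\cap C\big([0,t^+),O_\alpha\big)\cap C^{\alpha-\beta}\big([0,t^+),E_\beta\big)
\]
and $t^\mu\|u(t)\|_\xi\to0$ as $t\to0$.\smallskip

\item[\bf(ii)] {\bf(Uniqueness)} Let $\tilde u$ be a strong solution to \eqref{QCP} on $[0,T]$ with
\begin{equation}\label{class}
\tilde u\in C^\vartheta\big([0,T],O_\beta\big)\ \text{ for some }\vartheta\in(0,1)\,,\qquad\lim_{t\to0}t^\mu\|\tilde u(t)\|_\xi=0\,.
\end{equation}
Then $T<t^+$, and $\tilde u$ is the restriction of $u$ to $[0,T]$.\smallskip

\item[\bf(iii)] {\bf(Continuous dependence)} The maximal solutions define a semiflow $(t,u_0)\mapsto u(t;u_0)$ on $O_\alpha$.\smallskip

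\item[\bf(iv)] {\bf(Global existence)} We have $t^+=\infty$ whenever the orbit $u([0,t^+))$ is relatively compact in $O_\alpha$.\smallskip

\item[\bf(v)] {\bf(Blow-up criteria)} Suppose that $t^+<\infty$.
\begin{itemize}
\item[\bf(a)] Uniform continuity of $u:[0,t^+)\to E_\alpha$ implies
\[
\lim_{t\nearrow t^+}\dist_{E_\alpha}\big(u(t),\p O_\alpha\big)=0\,.
\]
\item[\bf(b)] Uniform H\"older continuity of $u:[0,t^+)\to E_\beta$ implies
\[
\limsup_{t\nearrow t^+}\|f(u(t))\|_0=\infty\quad\text{or}\quad\lim_{t\nearrow t^+}\dist_{E_\beta}\big(u(t),\p O_\beta\big)=0\,.
\]
\item[\bf(c)] Compactness of $E_1\hookrightarrow E_0$ implies, for every $\theta\in(\alpha,1)$,
\[
\limsup_{t\nearrow t^+}\|u(t)\|_\theta=\infty\quad\text{or}\quad\lim_{t\nearrow t^+}\dist_{E_\alpha}\big(u([0,t]),\p O_\alpha\big)=0\,.
\]
\end{itemize}
\end{itemize}
\end{thm}

Like \cite{So61,Am88,MRW}, we iterate the map that sends $v$ to the solution of $u'=A(v)u+f(v)$. Two choices shorten the argument.

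First, we work in the norm that describes the regularity asserted in (i) near $t=0$, on a ball of radius $\e$ around a \emph{constant} function $z\in E_1$ with $\|u_0-z\|_\alpha\le\e^2$. For short times this ball is mapped into the concentric ball of radius $C(\e^2+\e^q)$, with Lipschitz constant $C(\e+\e^{q-1})$. Taking $\e$ small thus replaces the eight conditions on radii and time, and the auxiliary H\"older exponent, in the proof of \cite[Proposition~2.1]{MRW}. The fixed point has the asserted regularity and depends Lipschitz continuously on $u_0$ by construction.

Second, we subtract equations instead of evolution operators. Both $u-z$ and the difference of two iterates solve a linear equation with an additional $E_0$-valued source. One estimate, resting on one Beta integral, therefore covers both. The perturbation, H\"older, and solvability results \cite[II.Lemma~5.1.4, II.Theorems~5.3.1 and~1.2.2]{LQPP} used in \cite{MRW} are not needed. We use only the existence of the evolution operator and its bounds in $E_0$ and $E_1$.

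These devices have well-known precedents. The use of time weights and of the density of regular data in critical problems goes back to Fujita and Kato \cite{FK64}; see \cite{AC00} for an abstract semilinear version. The initial value is also split into a regular and a small part in some of the estimates in \cite{MRW}. Subtracting equations in a small ball around a reference function is the pattern of the maximal regularity proofs in \cite{KPW10,PW17}, where the center of the ball solves a linear problem.

Section~\ref{Sec2} contains the linear estimate, and Theorem~\ref{T} is deduced from it in Section~\ref{Sec3}.

\section{The Linear Problem: A Time-Weighted Estimate}\label{Sec2}

We begin with the standard results that we take from the literature. For $0\le\sigma<\theta\le1$ the embedding $E_\theta\hookrightarrow E_\sigma$ is dense, and it is compact if $E_1\hookrightarrow E_0$ is compact. Moreover, $(E_0,E_1)_{\theta,1}\hookrightarrow E_\theta\hookrightarrow(E_0,E_1)_{\theta,\infty}$ for $0<\theta<1$; see \cite[I.Section~2.11]{LQPP}. The reiteration theorem for the real method \cite[Theorem~3.5.3]{BL76} therefore gives $(E_0,E_\theta)_{\sigma/\theta,p}\doteq(E_0,E_1)_{\sigma,p}$ for $0<\sigma<\theta\le1$ and $1\le p\le\infty$. The cases $p=1$ and $p=\infty$ yield, for such $\sigma$ and $\theta$,
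\begin{gather}
\|x\|_\sigma\le C\|x\|_0^{1-\sigma/\theta}\|x\|_\theta^{\sigma/\theta}\,,\qquad x\in E_\theta\,,\label{I1}\\
E_\sigma\hookrightarrow(E_0,E_\theta)_{\sigma/\theta,\infty}\,.\label{I2}
\end{gather}
The embedding \eqref{I2} will take the place of \eqref{extra}.

For $\kappa\ge1$ and $\omega>0$, let $\kH(\kappa,\omega)\subset\kH(E_1,E_0)$ consist of those $B\in\kL(E_1,E_0)$ for which $\omega-B$ is an isomorphism and, after complexification if necessary,
\[
\kappa^{-1}\le\frac{\|(\lambda-B)x\|_0}{|\lambda|\,\|x\|_0+\|x\|_1}\le\kappa\,,\qquad\operatorname{Re}\lambda\ge\omega\,,\quad 0\ne x\in E_1\,.
\]
Each of these classes is bounded in $\kL(E_1,E_0)$, and every element of $\kH(E_1,E_0)$ has a neighborhood contained in one of them \cite[I.Theorem~1.3.1]{LQPP}. In this section we fix $T\in(0,1]$, $\rho\in(0,1)$, $K>0$, and
\begin{equation}\label{B}
B:[0,T]\to\kH(\kappa,\omega)\quad\text{with}\quad\|B(t)-B(s)\|_{\kL(E_1,E_0)}\le K|t-s|^\rho\,.
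\end{equation}
Constants $C$ depend only on $\kappa,\omega,\rho,K$, the spaces, and the exponents. In particular, they do not depend on $T$.

The following theorem is due to Sobolevskii \cite{So61} and Tanabe \cite{Ta60}. For this form, see \cite[II.Corollary~4.4.2, II.Theorem~5.1.1]{LQPP}.

\begin{thm}\label{ST}
There is a strongly continuous family $U(t,s)\in\kL(E_0)$, $0\le s\le t\le T$, with $U(t,t)=1$ which, for $s<t$, is strongly continuous in $\kL(E_0,E_1)$ and satisfies
\[
\p_tU(t,s)x=B(t)U(t,s)x\,,\qquad\p_sU(t,s)y=-U(t,s)B(s)y
\]
in $E_0$ for $x\in E_0$ and $y\in E_1$, as well as
\[
\|U(t,s)\|_{\kL(E_0)}+\|U(t,s)\|_{\kL(E_1)}+(t-s)\|U(t,s)\|_{\kL(E_0,E_1)}\le C\,.
\]
\end{thm}

\begin{lemma}\label{L1}
Let $0\le s<t\le T$. Then
\begin{align}
\|U(t,s)\|_{\kL(E_\sigma,E_\theta)}&\le C(t-s)^{\sigma-\theta}\,,\qquad0\le\sigma\le\theta\le1\,,\label{U1}\\
U(t,s)x-x&=\int_s^tB(\tau)U(\tau,s)x\,\rd\tau\,,\qquad x\in E_\gamma\,,\label{U2}\\
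\|U(t,s)-1\|_{\kL(E_\alpha,E_\beta)}&\le C(t-s)^{\alpha-\beta}\,.\label{U3}
\end{align}
\end{lemma}

\begin{proof}
Theorem~\ref{ST} gives \eqref{U1} for $\sigma=\theta$ by interpolation, and for $\sigma=0$ by \eqref{I1}. Interpolating these two cases, we see that $U(t,s)$ maps $(E_0,E_\theta)_{\sigma/\theta,\infty}$ into $E_\theta$ with norm at most $C(t-s)^{-\theta(1-\sigma/\theta)}$ when $0<\sigma<\theta$. Now \eqref{U1} follows from \eqref{I2}.

For $x\in E_\gamma$, \eqref{U1} shows that $\p_\tau U(\tau,s)x$ is integrable over $(s,t)$, whence \eqref{U2}. For $x\in E_\alpha$ we infer that $\|U(t,s)x-x\|_0\le C(t-s)^\alpha\|x\|_\alpha$. Since also $\|U(t,s)x-x\|_\alpha\le C\|x\|_\alpha$, \eqref{I1} yields \eqref{U3}.
\end{proof}

Solutions and source terms will be measured by
\begin{gather*}
\|u\|_{X_T}:=\sup_{0<t\le T}\big(\|u(t)\|_\alpha+t^\mu\|u(t)\|_\xi\big)+[u]_T\,,\quad
[u]_T:=\sup_{0\le s<t\le T}\frac{\|u(t)-u(s)\|_\beta}{(t-s)^{\alpha-\beta}}\,,\\
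|g|_{\sigma,T}:=\sup_{0<t\le T}t^{1+\sigma-\alpha}\|g(t)\|_\sigma\,,\qquad\sigma\in\{0,\gamma\}\,.
\end{gather*}
With the norm $\|\cdot\|_{X_T}$, the set
\[
X_T:=\Big\{u\in C\big([0,T],E_\alpha\big)\cap C\big((0,T],E_\xi\big)\,:\,[u]_T<\infty\,,\ \lim_{t\to0}t^\mu\|u(t)\|_\xi=0\Big\}
\]
is a Banach space. We regard each $z\in E_1$ as a constant function in $X_T$.

\begin{lemma}\label{L2}
Let $x\in E_\alpha$, $g\in C((0,T],E_\gamma)$, and $h\in C((0,T],E_0)$ be given with $|g|_{\gamma,T}+|h|_{0,T}<\infty$, and consider
\begin{equation}\label{LCP}
u'=B(t)u+g(t)+h(t)\,,\quad0<t\le T\,,\qquad u(0)=x\,.
\end{equation}
\begin{itemize}
\item[\bf(a)] Every strong solution to \eqref{LCP} satisfies
\begin{equation}\label{E1}
\|u\|_{X_T}\le C\big(\|x\|_\alpha+|g|_{\gamma,T}+|h|_{0,T}\big)\,.
\end{equation}
\item[\bf(b)] If $h=0$, there is exactly one strong solution $u$. For every $z\in E_1$,
\begin{equation}\label{E2}
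\|u-z\|_{X_T}+\sup_{0<t\le T}t^{1-\alpha}\|u(t)\|_1\le C\big(\|x-z\|_\alpha+T^{1-\alpha}\|z\|_1+|g|_{\gamma,T}\big)\,.
\end{equation}
\item[\bf(c)] If $h=0$ and $\lim_{t\to0}|g|_{\gamma,t}=0$, then $u\in X_T$ and
\[
\lim_{t\to0}\|u-z\|_{X_t}=\|x-z\|_\alpha\,,\qquad z\in E_1\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma\in\{0,\gamma\}$ and $\theta\in\{\beta,\alpha,\xi,1\}$ with $(\sigma,\theta)\ne(0,1)$. For $0\le s<t\le T$, \eqref{U1} gives
\begin{equation}\label{beta}
\begin{split}
\int_s^t\|U(t,r)\|_{\kL(E_\sigma,E_\theta)}\,r^{\alpha-\sigma-1}\,\rd r&\le C\int_s^t(t-r)^{\sigma-\theta}(r-s)^{\alpha-\sigma-1}\,\rd r\\
&\le C(t-s)^{\alpha-\theta}\,.
\end{split}
\end{equation}

\noindent{\bf(a)} The function $r\mapsto U(t,r)u(r)\in E_0$ is continuous on $[s,t]$ and has the derivative $U(t,r)(g(r)+h(r))$ on $(s,t)$. Hence
\begin{equation}\label{VoC}
u(t)=U(t,s)u(s)+\int_s^tU(t,r)\big(g(r)+h(r)\big)\,\rd r\,,
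\end{equation}
and \eqref{beta} shows that
\[
\|u(t)-U(t,s)u(s)\|_\theta\le C(t-s)^{\alpha-\theta}\big(|g|_{\gamma,T}+|h|_{0,T}\big)\,,\qquad\theta\in\{\beta,\alpha,\xi\}\,.
\]
Taking $s=0$ and $\theta\in\{\alpha,\xi\}$ and using \eqref{U1}, we bound $\|u(t)\|_\alpha+t^\mu\|u(t)\|_\xi$ by the right-hand side of \eqref{E1}. Taking $\theta=\beta$ and using \eqref{U3} together with the bound on $\|u(s)\|_\alpha$, we obtain the same bound for $[u]_T$.\medskip

\noindent{\bf(b)} Uniqueness follows from (a). For existence, define $u$ by \eqref{VoC} with $s=0$, that is,
\[
u(t):=U(t,0)(x-z)+U(t,0)z+\int_0^1t\,U(t,t\tau)g(t\tau)\,\rd\tau\,.
\]
By \eqref{U1}, the $E_1$-norm of the integrand is at most $Ct^{\alpha-1}(1-\tau)^{\gamma-1}\tau^{\alpha-\gamma-1}|g|_{\gamma,T}$. Thus $u\in C((0,T],E_1)$ by dominated convergence. Applying \eqref{U1} also to the first two terms, we get the bound for $t^{1-\alpha}\|u(t)\|_1$ in \eqref{E2}. Next, \eqref{U2} and Fubini's theorem, which applies by \eqref{beta} with $(\sigma,\theta)=(\gamma,1)$, give
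\begin{align*}
u(t)&=x+\int_0^tB(\tau)U(\tau,0)x\,\rd\tau+\int_0^t\Big(g(r)+\int_r^tB(\tau)U(\tau,r)g(r)\,\rd\tau\Big)\rd r\\
&=x+\int_0^t\big(B(\tau)u(\tau)+g(\tau)\big)\,\rd\tau\,.
\end{align*}
So $u$ is a strong solution. Finally, $u-z$ solves \eqref{LCP} with initial value $x-z$ and $h=B(\cdot)z$. Since $|B(\cdot)z|_{0,T}\le CT^{1-\alpha}\|z\|_1$, part (a) completes the proof of \eqref{E2}.\medskip

\noindent{\bf(c)} For every $z\in E_1$ we have
\[
\sup_{0<s\le t}\big(\|u(s)-x\|_\alpha+s^\mu\|u(s)\|_\xi\big)+[u]_t\le\|u-z\|_{X_t}+\|x-z\|_\alpha+t^\mu\|z\|_\xi\,.
\]
By \eqref{E2} on $[0,t]$, the upper limit of the right-hand side as $t\to0$ is at most $C\|x-z\|_\alpha$. Since $E_1$ is dense in $E_\alpha$, the left-hand side tends to zero. Together with (b), this gives both assertions.
\end{proof}

\section{The Quasilinear Problem: Proof of Theorem~\ref{T}}\label{Sec3}

From now on, a \emph{solution} on $[0,T]$ is a strong solution to \eqref{QCP} with the properties \eqref{class}. We first prove a local result.

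\begin{prop}\label{P}
Assume \eqref{ASS}, and let $\bar u\in O_\alpha$. There are $T,L>0$ and an open neighborhood $D$ of $\bar u$ in $O_\alpha$ such that every $x\in D$ is the initial value of a solution $u_x\in X_T$, and
\begin{equation}\label{Lip}
\|u_x-u_y\|_{X_T}\le L\|x-y\|_\alpha\,,\qquad x,y\in D\,.
\end{equation}
Any two solutions with initial value $\bar u$ agree near $t=0$.
\end{prop}

\begin{proof}
{\bf(i) The nonlinearities.} By \eqref{AS2} there is a closed $E_\beta$-ball $V\subset O_\beta$ centered at $\bar u$ on which $A$ has a Lipschitz constant $K$ and takes values in one class $\kH(\kappa,\omega)$. In this proof $C$ may depend on $V$, but not on the quantities $\e$, $z$, $T$ chosen below.

Let $a,b\in V\cap E_\xi$ and $t>0$ satisfy $t^\mu(1+\|a\|_\xi+\|b\|_\xi)\le\lambda\le1$. Multiplying \eqref{AS3} by $t^{1+\gamma-\alpha}=t^{\mu(q-1)}t^\mu$, we find
\begin{equation}\label{f1}
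t^{1+\gamma-\alpha}\|f(a)-f(b)\|_\gamma\le C\lambda^{q-1}\big(\|a-b\|_\beta+t^\mu\|a-b\|_\xi\big)\,.
\end{equation}
If $v\in C((0,T],E_\xi)$ has values in $V$, then $f(v)\in C((0,T],E_\gamma)$ by \eqref{AS3}, and \eqref{f1} with $a=v(t)$ and $b=v(T)$ shows that
\begin{equation}\label{f2}
\lim_{t\to0}t^\mu\|v(t)\|_\xi=0\quad\Longrightarrow\quad\lim_{t\to0}|f(v)|_{\gamma,t}=0\,.
\end{equation}

\noindent{\bf(ii) The invariant ball.} Given $\e\in(0,1)$, choose first $z\in E_1\cap V$ and then $T\in(0,1]$ such that
\begin{equation}\label{choice}
\|\bar u-z\|_\alpha\le\e^2\,,\qquad T^\mu\big(1+\|z\|_1+\|f(z)\|_\gamma\big)\le\e^2\,.
\end{equation}
Put
\[
D:=\{x\in O_\alpha\,:\,\|x-\bar u\|_\alpha<\e^2\}\,,\qquad\kW:=\{v\in X_T\,:\,\|v-z\|_{X_T}\le\e\}\,.
\]
For $v,w\in\kW$ and $0<t\le T$ we have
\[
\|v(t)-\bar u\|_\beta\le C\e\,,\qquad[v]_T\le1\,,\qquad t^\mu\big(1+\|v(t)\|_\xi+\|w(t)\|_\xi\big)\le C\e\,.
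\]
Hence, if $\e$ is small, $v$ has values in $V$, the family $B=A(v)$ satisfies \eqref{B} with $\rho=\alpha-\beta$, and \eqref{f1} gives
\begin{equation}\label{f3}
|f(v)-f(w)|_{\gamma,T}\le C\e^{q-1}\|v-w\|_{X_T}\,.
\end{equation}
For $x\in D$ and $v\in\kW$, Lemma~\ref{L2} and \eqref{f2} provide a unique strong solution $F_x(v)\in X_T$ to
\[
u'=A(v)u+f(v)\,,\qquad u(0)=x\,.
\]
By \eqref{f3} with $w=z$ we have $|f(v)|_{\gamma,T}\le T^{q\mu}\|f(z)\|_\gamma+C\e^q$. Since $T^{q\mu}$ and $T^{1-\alpha}$ do not exceed $T^\mu$, and since $q>1$, \eqref{E2} and \eqref{choice} yield
\begin{equation}\label{self}
\|F_x(v)-z\|_{X_T}+\sup_{0<t\le T}t^{1-\alpha}\|F_x(v)(t)\|_1\le C(\e^2+\e^q)\le\e
\end{equation}
for small $\e$. In particular, $F_x$ maps $\kW$ into itself.\medskip

\noindent{\bf(iii) Contraction and Lipschitz dependence.} Let $x,y\in D$ and $v,w\in\kW$. The difference $F_x(v)-F_y(w)$ solves \eqref{LCP} with initial value $x-y$ and
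\[
B=A(v)\,,\qquad g=f(v)-f(w)\,,\qquad h=\big(A(v)-A(w)\big)F_y(w)\,.
\]
The $E_1$-bound in \eqref{self} gives $|h|_{0,T}\le C\e\|v-w\|_{X_T}$. Thus, by \eqref{E1} and \eqref{f3},
\begin{equation}\label{contr}
\|F_x(v)-F_y(w)\|_{X_T}\le C\|x-y\|_\alpha+C(\e+\e^{q-1})\|v-w\|_{X_T}\,.
\end{equation}
Fix $\e$ so small that step (ii) applies and $C(\e+\e^{q-1})\le1/2$. Then each $F_x$ has a unique fixed point $u_x\in\kW$, which is a solution. Taking $v=u_x$ and $w=u_y$ in \eqref{contr} proves \eqref{Lip}.\medskip

\noindent{\bf(iv) Uniqueness.} With $\e$ and $z$ fixed, steps (ii) and (iii) remain valid for every smaller $T$. Let $u$ be any solution with $u(0)=\bar u$. On a short interval $u$ has values in $V$, so that $B=A(u)$ satisfies \eqref{B} with some H\"older exponent and constant. By \eqref{f2}, Lemma~\ref{L2}(c) applies with $g=f(u)$. Hence $u\in X_T$ for small $T$, and
\[
\lim_{T\to0}\|u-z\|_{X_T}=\|\bar u-z\|_\alpha<\e\,.
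\]
For all small $T$, therefore, $u$ belongs to $\kW$ and is the unique fixed point of $F_{\bar u}$.
\end{proof}

\begin{rem}
An $E_0$-valued source allows no estimate in $E_1$, as the Beta integral in \eqref{beta} diverges for $(\sigma,\theta)=(0,1)$. The argument closes without maximal regularity because only the iterates themselves, whose source is $E_\gamma$-valued, are estimated in $E_1$. Their differences are estimated in $X_T$.
\end{rem}

\subsection*{Proof of Theorem~\ref{T}}
What remains is the usual continuation argument; compare \cite[Section~2]{MRW}.\medskip

\noindent{\bf(i), (ii) Existence and uniqueness.} If $u$ is a solution on $[0,T]$ and $0<s<T$, then $u(s+\cdot)$ is a solution with initial value $u(s)\in O_\alpha$, because $u$ is bounded in $E_1$ on $[s,T]$. It follows that two solutions starting at $u_0$ agree on their common interval. Otherwise we could apply the last assertion of Proposition~\ref{P} at the largest $s$ for which they agree on $[0,s]$.

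Let $t^+=t^+(u_0)>0$ be the supremum of all $T$ for which a solution on $[0,T]$ exists. These solutions combine to a function $u=u(\cdot;u_0)$ on $[0,t^+)$. By Proposition~\ref{P}, $u\in X_T$ for small $T$. On compact subintervals of $(0,t^+)$ it is Lipschitz continuous in $E_0$ and bounded in $E_1$, hence $(1-\beta)$-H\"older continuous in $E_\beta$ by \eqref{I1}. This proves the regularity in (i).

For $0<s<t^+$, the functions $u$ and $u(\cdot-s;u(s))$ agree on $[s,t^+)$ by uniqueness, so they can be joined. Consequently,
\begin{equation}\label{flow}
t^+(u(s))=t^+-s\,,\qquad u(t;u(s))=u(t+s)\,,\quad0\le t<t^+-s\,.
\end{equation}
By Proposition~\ref{P}, the function $t^+(\cdot)$ is locally bounded away from zero on $O_\alpha$. The first identity in \eqref{flow} therefore shows:
\begin{equation}\label{escape}
\text{if $t^+<\infty$, then $u(t)$ has no $E_\alpha$-cluster point in $O_\alpha$ as $t\nearrow t^+$.}
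\end{equation}
For $\tilde u$ as in (ii) we have $T\le t^+$ by definition. If $T=t^+$, then $\tilde u(T)$ would be such a cluster point. This proves (ii).\medskip

\noindent{\bf(iii) Continuous dependence.} Let $0<t_*<t^+$, and cover the compact set $u([0,t_*])\subset O_\alpha$ by finitely many neighborhoods from Proposition~\ref{P}. We obtain $\delta>0$, $L\ge1$, and an integer $n\ge1$ with the following property. If $x\in u([0,t_*])$ and $\|y-x\|_\alpha<\delta$, then $y\in O_\alpha$, $t^+(y)>t_*/n$, and
\[
\|u(t;y)-u(t;x)\|_\alpha\le L\|y-x\|_\alpha\,,\qquad0\le t\le t_*/n\,.
\]
Applying this $n$ times and using \eqref{flow}, we find that $\|y-u_0\|_\alpha<\delta L^{-n}$ implies $t^+(y)>t_*$ and
\[
\|u(t;y)-u(t;u_0)\|_\alpha\le L^n\|y-u_0\|_\alpha\,,\qquad0\le t\le t_*\,.
\]
Thus the domain of $(t,y)\mapsto u(t;y)$ is open in $[0,\infty)\times O_\alpha$, and this map is continuous into $O_\alpha$. In view of \eqref{flow}, it is a semiflow.\medskip

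\noindent{\bf(iv) Global existence.} This is immediate from \eqref{escape}.\medskip

\noindent{\bf(v) Blow-up criteria.} Let $t^+<\infty$.\smallskip

{\bf(a)} By uniform continuity, $u(t)$ converges in $E_\alpha$ as $t\nearrow t^+$. By \eqref{escape}, the limit lies on $\p O_\alpha$.\smallskip

{\bf(b)} The function $u$ has a H\"older continuous extension $[0,t^+]\to E_\beta$. Suppose that both alternatives fail. Then $u(t^+)\in O_\beta$. Hence, for $s<t^+$ close to $t^+$, the family $B=A(u(s+\cdot))$ satisfies \eqref{B} on $[0,t^+-s]$, and $h=f(u(s+\cdot))$ is bounded in $E_0$. Estimate \eqref{E1} with $g=0$ bounds $\|u(s+\cdot)\|_{X_T}$ uniformly in $T<t^+-s$. As $t\nearrow t^+$, therefore, $u(t)$ stays bounded in $E_\xi$ and converges in $E_0$. By \eqref{I1} it converges in $E_\alpha$, and its limit $u(t^+)$ belongs to $O_\alpha$. This contradicts \eqref{escape}.\smallskip

{\bf(c)} Suppose that both alternatives fail for some $\theta\in(\alpha,1)$. Since $E_\theta\hookrightarrow E_\alpha$ is compact, $u(t)$ has a cluster point in $E_\alpha$ as $t\nearrow t^+$. Since $\dist_{E_\alpha}(u([0,t]),\p O_\alpha)$ is nonincreasing in $t$, the whole orbit has positive distance from $\p O_\alpha$. The cluster point thus lies in $O_\alpha$, again contradicting \eqref{escape}.\qed

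\end{document}
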